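\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\lrarr}{\leftrightarrow}
\newcommand{\cl}[1]{\langle #1 \rangle}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\sib}{sib}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{exm}[lem]{Example}

\title{Latent-Free Equivalence of mDAGs on General State-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

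\begin{document}
\maketitle

\begin{abstract}
We prove that, whatever the state-spaces of the observed variables, a directed
acyclic graph (DAG) with hidden variables has the model of a fully observed DAG
precisely when it imposes no inequality constraints. For continuous positive
densities on the unit cube we determine exactly which graphs have this property,
by a criterion that can be checked in polynomial time.
\end{abstract}

\section{Introduction}

A DAG with hidden variables determines a \emph{marginal model}, consisting of the
distributions it can generate over the observed variables. Such models are
represented by the hypergraphs called mDAGs \citep{evans16}. They satisfy the
equality constraints of the nested Markov model \citep{richardson23}, and often
inequalities as well.

\citet{evans23} showed that, for discrete variables, a marginal model has no
non-trivial inequalities if and only if it is the model of a DAG without hidden
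variables. He asked whether this remains true for continuous variables. His proof
uses inequalities that need certain variables to have atoms, and it was left open
whether even the graph $a \to v \lrarr b \lrarr c$, $v \to c$ has an inequality
when $X_v$ is continuous. The proof also lets one variable carry a copy of
another, so it does not apply to a prescribed finite state-space. Continuity
can certainly make a difference: the instrumental inequality of \citet{pearl95}
disappears when the treatment is continuous \citep{bonet01, gunsilius21}.

Our first result answers the question, and holds on each state-space separately.
We write $\M(\G)$ for the marginal model of an mDAG $\G$, and $\N(\G)$ for its
nested Markov model.

\begin{thm} \label{thm:main}
Let $\G$ be an mDAG. Let each $X_v$ take values in a standard Borel space with a
probability measure $\mu_v$ that is not a point mass, and let $\cP$ be the set of
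distributions with a strictly positive density with respect to
$\bigotimes_v \mu_v$. Then $\M(\G) \cap \cP = \M(\cH) \cap \cP$ for some DAG $\cH$
if and only if $\M(\G) \cap \cP = \N(\G)$.

Moreover, for any fixed finite state-spaces with at least two states each,
$\M(\G) = \M(\cH)$ for some DAG $\cH$ if and only if $\M(\G)$ is the set of
distributions that satisfy some collection of polynomial equalities.
\end{thm}

One would also like to know \emph{which} graphs these are. For discrete variables
\citet{henson14} gave a sufficient condition, and \citet{khanna24} and
\citet{ansanelli25} studied graphs with up to four observed vertices. For
continuous variables we give a complete answer, for any number of vertices.

\begin{thm} \label{thm:cts}
Let each $X_v$ take values in $[0,1]$, and let $\cP_c$ be the set of distributions
with a continuous, strictly positive density on $[0,1]^V$. The following are
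equivalent.
\begin{enumerate}[(i)]
\item $\M(\G) \cap \cP_c = \N(\G) \cap \cP_c$.
\item $\M(\G) \cap \cP_c = \M(\cH) \cap \cP_c$ for some DAG $\cH$.
\item For some DAG $\cH$, the Lebesgue densities in $\M(\cH)$ are exactly the
$L^1$ limits of Lebesgue densities in $\M(\G)$.
\item $\G$ is eliminable (Definition \ref{dfn:elim}).
\end{enumerate}
Condition (iv) can be checked, and $\cH$ found, in time polynomial in the number
of vertices and facets of $\G$.
\end{thm}

When the criterion fails, one of two explicit inequalities is violated by a
distribution that satisfies every nested constraint. Continuity of the density
cannot be dropped from Theorem \ref{thm:cts} (Example \ref{exm:sharp}).

Section \ref{sec:basic} defines the models and Section \ref{sec:arid} the
criterion. Section \ref{sec:tags} treats graphs that satisfy it. In Section
\ref{sec:ineq} we derive the inequalities and prove both theorems, and Section
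\ref{sec:limits} discusses their limits. The appendices contain two probabilistic
lemmas and one longer construction.

\section{Basic concepts for mDAGs} \label{sec:basic}

An \emph{mDAG} $\G$ is a DAG on a finite set $V$ together with a simplicial
complex of \emph{faces} that includes all singletons; the maximal faces are
\emph{facets}. A DAG is an mDAG with no other faces than the singletons. Distinct
vertices in a common face are \emph{siblings}, written $v \lrarr w$. A
\emph{clique} is a set of pairwise siblings. The word \emph{connected} always
refers to the relation $\lrarr$, and the connected components of $\G$ are its
\emph{districts}. We write $\pa(R)$ and $\sib(R)$ for the sets of parents and
siblings of members of $R$. An \emph{input} is a vertex with neither parents nor
siblings.

\subsection{Marginal models}

\begin{dfn}
A \emph{structural model} on $\G$ consists of finitely many independent latent
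variables, each attached to a face, and measurable equations
$X_v = f_v(X_{\pa(v)}, U_v)$, where $U_v$ is the collection of latents attached to
faces containing $v$. All variables take values in standard Borel spaces. The
\emph{marginal model} $\M(\G)$ is the set of resulting laws of $X_V$, and
$\Mbar(\G)$ is its closure in total variation.
\end{dfn}

A latent attached to a singleton is called \emph{private}. The \emph{canonical
DAG} shows the latents as vertices, and a structural model satisfies its
d-separations \citep{lauritzen90}. The d-separations among observed vertices are
the \emph{m-separations} of $\G$. The following operation is due to
\citet{evans16}; we include the short proof.

\begin{lem} \label{lem:elim}
Suppose that $K = \{s\} \cup \sib(s)$ is a face, that no strict ancestor of $s$
has a sibling, and that $\pa(s) \subseteq \pa(x)$ for all $x \in \sib(s)$.
\emph{Eliminate} $s$ by removing it from all faces other than $\{s\}$ and adding
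$s \to x$ for each former sibling $x$. Then the marginal model is unchanged.
\end{lem}

\begin{proof}
The vector $X_{\pa(s)}$ is a function of latents outside $U_s$. We may therefore
draw $X_s$ given $X_{\pa(s)}$ using private noise, and then draw $U_s$ given
$(X_s, X_{\pa(s)})$ using a new latent attached to $K \setminus \{s\}$. After the
elimination every former sibling can perform the second step. Conversely, if the
private noise of $s$ is attached to $K$, then every sibling can compute $X_s$.
\end{proof}

\subsection{Nested Markov model}

The \emph{nested Markov model} $\N(\G)$ consists of those $p \in \cP$ such that
every kernel obtained from $p$ by a valid sequence of fixings satisfies the
m-separations of the corresponding graph \citep{richardson23}. It depends on the
$\mu_v$ only through their null sets. We need just three facts about it.
\begin{enumerate}[(N1)]
\item Each constraint says that some function, formed from the density by finitely
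many integrations, products and quotients, does not depend upon certain of its
arguments.
\item $\M(\G) \cap \cP \subseteq \N(\G)$, and members of $\N(\G)$ satisfy the
conditional independences given by m-separation in $\G$
\citep{evans16, richardson23}.
\item On finite state-spaces, a polynomial that vanishes on $\M(\G)$ also vanishes
on $\N(\G)$ \citep{evans18}.
\end{enumerate}

\section{Arid graphs} \label{sec:arid}

\subsection{The arid form of an mDAG}

Say that $R$ is \emph{rooted at} $S \subseteq R$ if its induced subgraph is
connected, and every vertex of $R$ has a directed path to $S$ within $R$. The
\emph{closure} $\cl{v}$ is the largest set rooted at $\{v\}$. Following
\citet{shpitser18}, we call $\G$ \emph{arid} if $\cl{v} = \{v\}$ for all $v$. In
an arid graph no parent of a vertex is also its sibling. An arid graph is
\emph{maximal} if distinct $a,b$ are siblings whenever some set is rooted at
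$\{a,b\}$.

\begin{dfn}
The \emph{arid form} $\G^\circ$ of $\G$ is the mDAG in which the parents of $v$
are $\pa_\G(\cl{v}) \setminus \cl{v}$, and the faces are the subsets of the sets
\[
F^\circ = \{v : \cl{v} \cap F \neq \emptyset\}, \qquad F \text{ a face of } \G.
\]
We obtain $\G^+$ from $\G^\circ$ by repeating the following step for as long as
possible: if $a,b$ are not siblings and some set is rooted at $\{a,b\}$, add the
face $\{a,b\}$.
\end{dfn}

These are variants of the maximal arid projection of \citet{shpitser18}. The
difference is that we keep track of faces, and give $v$ the latents of $\cl{v}$ in
place of edges from it.

\begin{lem} \label{lem:arid}
$\G^\circ$ is arid, $\G^+$ is maximal and arid, and
$\M(\G) \subseteq \M(\G^\circ) \subseteq \M(\G^+)$.
\end{lem}

\begin{proof}
Parents in $\G^\circ$ are strict ancestors in $\G$, so $\G^\circ$ is acyclic. If
$R \neq \{b\}$ is rooted at $\{b\}$ in $\G^\circ$, then $\bigcup_{r \in R} \cl{r}$
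is rooted at $\{b\}$ in $\G$, so $R \subseteq \cl{b}$. But $R$ contains a parent
of $b$ in $\G^\circ$, and these lie outside $\cl{b}$. Hence $\G^\circ$ is arid.

Suppose that adding a face $\{a,b\}$ creates a set rooted at $\{c\}$. This set
contains $a$ and $b$, and its union with a set rooted at $\{a,b\}$ was already
rooted at $\{c\}$. So each step preserves aridity, and the final graph is maximal.

In $\G^\circ$ the vertex $v$ sees all the latents and external parents of
$\cl{v}$, so it can evaluate the original equations of $\cl{v}$. This gives the
first inclusion, and the second is immediate.
\end{proof}

\subsection{The criterion}

Put $A(v) = \{v\} \cup \pa(v) \cup \sib(v)$. By acyclicity, distinct vertices with
$x \in A(y)$ and $y \in A(x)$ are siblings.

\begin{dfn} \label{dfn:elim}
An \emph{obstruction} is a quadruple $(t,v,w,u)$ with
\[
v \lrarr w, \qquad t \in A(v) \setminus A(w), \qquad u \in A(w) \setminus A(v).
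\]
An mDAG $\G$ is \emph{eliminable} if $\G^\circ$ has no obstruction and every
clique of $\G^\circ$ is a face.
\end{dfn}

\begin{exm}
The instrumental graph $a \to b \to c$, $b \lrarr c$ has arid form
$b \gets a \to c$, $b \lrarr c$, and is eliminable. The triangle with three
bidirected edges is not, because it has a clique that is not a face. The graph
$a \to v \lrarr b \lrarr c$, $v \to c$ from the introduction is arid and has the
obstruction $(a,v,b,c)$. It will follow that it has an inequality even when $X_v$
is continuous.
\end{exm}

\begin{lem} \label{lem:order}
An arid graph with no obstruction has a topological ordering in which
$A(v) \subseteq A(w)$ whenever $v \lrarr w$ and $v < w$. The set $K_v$ consisting
of $v$ and its later siblings is a clique, and every clique lies in some $K_v$.
\end{lem}

\begin{proof}
For siblings $x,y$ the sets $A(x)$ and $A(y)$ are comparable; write
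$x \Rightarrow y$ if $A(x) \subsetneq A(y)$. Suppose that $\to$ and $\Rightarrow$
together form a cycle, and take a shortest one. It has length at least three and
contains some $y \Rightarrow z$. The predecessor $x$ of $y$ lies in
$A(y) \subseteq A(z)$, so $x \to z$ or $x \lrarr z$. In the second case
$x \Rightarrow z$: this is clear if $x \Rightarrow y$, and if $x \to y$ it holds
because $y \in A(z) \setminus A(x)$. So the cycle can be shortened, a
contradiction. Any ordering that extends both relations has the stated property.

If $x,y$ are later siblings of $v$, then $x \in A(v) \subseteq A(y)$ and likewise
$y \in A(x)$, so $x \lrarr y$. A clique with first vertex $v$ lies in $K_v$.
\end{proof}

\begin{prop} \label{prop:H}
Let $\G$ be eliminable. Order $\G^\circ$ as in Lemma \ref{lem:order}, and form the
DAG $\cH$ by directing each of its bidirected edges towards the later vertex. Then
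$\M(\G^\circ) = \M(\cH)$ on any state-spaces.
\end{prop}

\begin{proof}
Eliminate the vertices in order. When we reach $s$, no earlier vertex has a
sibling, and $\{s\} \cup \sib(s)$ is the face $K_s$. The current parents of $s$
are the members of $A(s)$ that precede it. These lie in $A(x)$ for each
$x \in K_s$, and so are current parents of $x$. Hence Lemma \ref{lem:elim}
applies.
\end{proof}

\section{Eliminable mDAGs} \label{sec:tags}

A continuous variable can pass encrypted messages to its children in its
insignificant digits, and this will allow $\G$ to imitate $\G^\circ$. The
encryption is the modular arithmetic used by \citet{evans21} to make two variables
equal. Let $\Gamma = \{0,1\}^{\mathbb N}$, with coordinatewise addition modulo 2
and uniform distribution $\gamma$. Up to null sets we identify $\Gamma$ with
$[0,1]$ and with its own finite powers.

Call a structural model \emph{tagged} if each vertex $c$ has a private latent
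$W_c \sim \gamma$ and a measurable function $\phi_c$ such that, almost surely,
$\phi_c(X_c)$ differs from $W_c$ in only finitely many coordinates.

\begin{lem} \label{lem:tag}
\begin{enumerate}[(a)]
\item The law of any tagged model on $\G^\circ$ lies in $\M(\G)$.
\item If $p \in \M(\G^+)$, then $p \otimes \gamma^V \in \M(\G)$ on the
state-spaces $\X_v \times \Gamma$. In particular,
$\M(\G^+) \cap \cP \subseteq \N(\G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be rooted at $S$. For $c \in R \setminus S$, write $c \mapsto c'$ for the
first step of a chosen shortest directed path to $S$ within $R$. Take a spanning
tree of bidirected edges on $R$, attach a new latent with law $\gamma$ to each of
its edges, and let $D_c$ be the sum of those at $c$. Then
$\sum_{c \in R} D_c = 0$, and any $|R|-1$ of the $D_c$ are independent and
uniform.

(a) If a latent of the tagged model, other than a $W_c$, is attached to a subset
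of $F^\circ$, attach it to $F$ in $\G$. Call these latents $U$. It remains to
inform each $b$ of the values $(X_{\pa(c)}, U_c)$ for
$c \in \cl{b} \setminus \{b\}$.

Split the coordinates of $\Gamma$ into infinite blocks indexed by $b \in V$, and
use a superscript $b$ for that block. For each $b$ apply the construction above to
$R = \cl{b}$ and $S = \{b\}$, obtaining variables $D_c^b$. Let $m_c^b$ be a binary
encoding of $(X_{\pa(c)}, U_c)$ in which every bit is repeated infinitely often,
at coordinates reserved for $c$, with zeros elsewhere. In $\G$ the vertex $c$ sets
\[
W_c^b = m_c^b + D_c^b + \sum_{e \mapsto c} \phi_e(X_e)^b
\qquad \text{if } c \in \cl{b} \setminus \{b\},
\]
and draws its other blocks privately and uniformly. The vertex $b$ computes
$D_b^b + \sum_{e \mapsto b} \phi_e(X_e)^b$. This agrees with $\sum_c m_c^b$ in all
but finitely many coordinates, so $b$ recovers every message and can evaluate its
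equation from the tagged model.

Each $W_c$ is a fresh uniform variable plus a function of $U$ and the earlier
$W_e$. By induction along a topological ordering of $\G$, the $W_c$ are uniform
and independent of each other and of $U$, and the decoding succeeds almost surely.
Hence $X_V$ has the required law.

(b) Consider one step in the construction of $\G^+$, which adds $\{a,b\}$ because
$R$ is rooted at $\{a,b\}$. For $c \in R$ define recursively
$Z_c = D_c + \sum_{e \mapsto c} Z_e$. Let each $c \in R \setminus \{a,b\}$ output
$Z_c$ as an extra component, and let all other vertices output private uniform
components. Then $Z_a + Z_b = \sum_c D_c = 0$. The $Z_c$ with $c \neq b$ are
independent and uniform, being a triangular transformation of the corresponding
$D_c$. So $a$ and $b$ can use $Z_a = Z_b$ to generate their shared latent,
independently of the extra components.

Undoing all the steps in this way gives $p \otimes \gamma^V \in \M(\G^\circ)$.
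Appending one more private uniform component at each vertex makes the model
tagged, so (a) applies. Finally, $p$ and $p \otimes \gamma^V$ have the same
density, so the last claim follows from (N1) and (N2).
\end{proof}

\begin{prop} \label{prop:exact}
Let $\G$ be eliminable, with $\cH$ as in Proposition \ref{prop:H} and state-spaces
$[0,1]$.
\begin{enumerate}[(a)]
\item Every Lebesgue density in $\M(\cH)$ is an $L^1$ limit of densities in
$\M(\G)$.
\item $\M(\cH) \cap \cP_c \subseteq \M(\G)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), replace each factor $p(x_v \mid x_{\pa_\cH(v)})$ by its average over
dyadic cells of side $2^{-m}$. The product has the form $q \otimes \gamma^V$,
where $q \in \M(\cH) = \M(\G^\circ)$ is the law of the first $m$ digits. It lies
in $\M(\G)$ by Lemma \ref{lem:tag}, and tends to $p$ by martingale convergence and
Scheff\'e's lemma. Part (b) is proved in Appendix \ref{sec:exact}.
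\end{proof}

\section{mDAGs that are not eliminable} \label{sec:ineq}

For discrete variables one can isolate a small subgraph by making all other
variables constant. A distribution with a Lebesgue density does not permit this.
We make the other variables independent noise instead, but Lemma \ref{lem:tag}
shows that they may then still carry messages. Aridity and maximality are what
prevent these messages from being useful. We use two versions of the fixing
operation, Lemmas \ref{lem:cut} and \ref{lem:prune} in Appendix \ref{sec:fix}.

\subsection{Graphs with an obstruction}

A distribution is \emph{local} to $(t,v,w,u)$ if each variable outside this
quadruple is independent of all the others, and if omitting either $X_v$ or $X_w$
leaves mutually independent variables.

\begin{prop} \label{prop:bell}
Let $\G$ be maximal and arid, and suppose that it has an obstruction. Then it has
an obstruction $(t,v,w,u)$ such that every $p \in \Mbar(\G)$ local to it satisfies
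\begin{equation} \label{eqn:bell}
P(Y_v \neq Y_w) \leq 2 P(Y_v \neq Y_w,\, Y_t = 0) + 2 P(Y_v \neq Y_w,\, Y_u = 0),
\end{equation}
whenever each $Y_i$ is a $\{0,1\}$-valued function of $X_i$, with
$P(Y_t = 1) \leq \frac14$ and $P(Y_u = 1) \leq \frac14$.
\end{prop}

\begin{proof}
We may assume that every clique is a face, since this only enlarges the model. We
use induction, first on the number of pairs of siblings, and then on the total
number of vertices and directed edges.

\emph{Step 1: reductions.} Each operation below gives a smaller maximal arid graph
whose cliques are faces. It has an obstruction, and all its obstructions are
obstructions of $\G$. Indeed, no operation creates a new connected set of size at
least two, or changes the subgraph induced on such a set that remains connected.

\begin{enumerate}[(i)]
\item Suppose that $z$ has no children and that deleting it leaves an obstruction.
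Marginalize $X_z$ and apply the induction hypothesis.

\item Let $D$ be a district containing the middle edge of an obstruction, and
suppose that some vertex outside $D$ is not an input. Remove all edges with an
arrowhead outside $D$, and take the obstruction $(t,v,w,u)$ given by induction. If
$t \notin D$ then $t \to v$, and if $u \notin D$ then $u \to w$. So, under a local
$p$, each variable outside $D$ is independent of its predecessors in a topological
ordering. By Lemma \ref{lem:cut}, if $p \in \Mbar(\G)$ then $p$ lies in the closed
model of the smaller graph.

\item Now all vertices outside $D$ are inputs. Call $s \in D$ a \emph{source} if
it has no parent in $D$. Suppose that a source $s$ has $A(s) \subseteq A(x)$ for
every sibling $x$. Then $\{s\} \cup \sib(s)$ is a clique, and the parents of $s$,
being inputs, are parents of each $x$. Eliminate $s$ by Lemma \ref{lem:elim}. This
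changes neither the model nor the obstructions.
\end{enumerate}

Assume that none of these applies, and let $Z$ be the set of childless vertices in
$D$. Then $D$ is rooted at $Z$, so $|Z| \geq 2$ by aridity. By (i), every
obstruction contains $Z$.

\emph{Step 2: some obstruction has both $v$ and $w$ sources.} Suppose not. Then
not all vertices of $D$ are sources, so some source $c$ has a child. Among the
sources $s$ with $A(s) \subseteq A(c)$, choose one with $A(s)$ inclusion minimal.
By (iii) it has a sibling $x$ with $A(s) \not\subseteq A(x)$. Take the earliest
such $x$ in a topological ordering, and let $y \in A(s) \setminus A(x)$.

If $x$ were a source, our supposition would give $A(x) \subsetneq A(s)$, contrary
to the choice of $s$. So $x$ has a parent $r \in D$, and $r \neq s$ by aridity. If
$r \in A(s)$, then $r \lrarr s$ and $x \in A(s) \setminus A(r)$, contrary to the
choice of $x$. Hence $(y,s,x,r)$ is an obstruction, and $Z \subseteq \{y,s,x\}$.
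Since $x$ and $y$ are not siblings, maximality excludes $Z = \{x,y\}$. Therefore
$s \in Z$, and so $s \neq c$.

As $A(s) \subseteq A(c)$ and $c$ is a source, every sibling of $s$ is either $c$
or a sibling of $c$. Thus $D \setminus \{s\}$ is connected. Since $s$ is a source,
$D \setminus \{s\}$ is rooted at $Z \setminus \{s\} \subseteq \{x,y\}$, and it
contains both $c$ and a child of $c$. Aridity forces $Z \setminus \{s\} = \{x,y\}$,
and then maximality gives $x \lrarr y$. This is a contradiction.

\emph{Step 3: independence.} Fix an obstruction as in Step 2, a local
$p \in \Mbar(\G)$, and a sequence of structural models whose laws tend to $p$. Put
$\xi_v = (U_v, X_{\pa(v)})$ and $\xi_w = (U_w, X_{\pa(w)})$. These are subfamilies
of one family of independent variables, and they determine $X_v$ and $X_w$
respectively. We claim that
\begin{equation} \label{eqn:indep}
\E \bigl| P(Y_t = 1 \mid \xi_w) - P(Y_t = 1) \bigr| \to 0 .
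\end{equation}
If $t$ is an input this is trivial, as $t \notin \pa(w)$. Otherwise $t \lrarr v$.
Apply Lemma \ref{lem:prune} with $S = \{t,w\}$, obtaining sets $R$ and $J$. The
set $R$ is not connected, since otherwise maximality would give $t \lrarr w$. So
it has two components, one containing $t$ and the other $w$. In particular
$v \notin R$, and $v \notin J$ because $v \in \sib(S)$. The remaining variables
are therefore mutually independent under $p$. Applying Lemma \ref{lem:cut} to the
component of $t$ makes $X_t$ independent of $\xi_w$. These modifications change
the law of $(X_t, \xi_w)$ by $o(1)$ in total variation, which proves
(\ref{eqn:indep}). The same holds for $Y_u$ and $\xi_v$.

\emph{Step 4: the inequality.} Let $B = \{Y_v \neq Y_w\}$. Given the common part
$\lambda$ of $\xi_v$ and $\xi_w$, these two families are independent. Put
$\alpha = P(Y_v = 1 \mid \lambda)$ and $\beta = P(Y_w = 1 \mid \lambda)$. Then
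$P(B \mid \xi_w)$ equals $\alpha$ if $Y_w = 0$ and $1-\alpha$ if $Y_w = 1$. By
(\ref{eqn:indep}),
\[
P(B,\, Y_t = 0) \geq \E \bigl( P(B \mid \xi_w) - \tfrac14 \bigr)_+ - o(1),
\]
and similarly for $u$. So $P(B, Y_t = 0) + P(B, Y_u = 0) \geq \E \psi - o(1)$,
where
\[
\psi = (1-\beta)(\alpha - \tfrac14)_+ + \beta (\tfrac34 - \alpha)_+
     + (1-\alpha)(\beta - \tfrac14)_+ + \alpha (\tfrac34 - \beta)_+ .
\]
It suffices to show that
$2\psi \geq \alpha(1-\beta) + \beta(1-\alpha) = P(B \mid \lambda)$. Both sides are
invariant under $(\alpha,\beta) \mapsto (1-\alpha,1-\beta)$, so let
$\alpha \geq \frac12$. The first term of $\psi$ is then at least
$\alpha(1-\beta)/2$. If $\beta \geq \frac12$, the third is at least
$\beta(1-\alpha)/2$. If $\beta < \frac12$, the fourth is at least
$\alpha(1-\beta)/2 \geq \beta(1-\alpha)/2$. Passing to the limit gives
(\ref{eqn:bell}).
\end{proof}

\subsection{Graphs with a missing face}

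The next inequality is related to the fact that perfectly correlated variables
need a common ancestor \citep{fritz12, steudel15}.

\begin{prop} \label{prop:face}
Suppose that $\G$ is not eliminable, but $\G^+$ has no obstruction. Then $\G^+$
has a clique $K$, with $|K| \geq 2$ and a vertex $s \in K$, for which the
following holds. If $p \in \Mbar(\G)$ and each variable outside $K$ is independent
of all the others, then
\begin{equation} \label{eqn:face}
\Var \sigma_s \leq \sum_{x \in K \setminus \{s\}} \E (\sigma_s - \sigma_x)^2
\end{equation}
for all bounded functions $\sigma_i = \sigma_i(X_i)$.
\end{prop}

\begin{proof}
Order $\G^+$ as in Lemma \ref{lem:order}. If all its sets $K_v$ were faces of
$\G^\circ$, then $\G^+$ would equal $\G^\circ$ and $\G$ would be eliminable. Let
$s$ be the first vertex for which $K = K_s$ is not a face of $\G^\circ$.

The vertices before $s$ can be eliminated from $\G^\circ$ exactly as in
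Proposition \ref{prop:H}. By Lemma \ref{lem:cut} we may then make them inputs. So
$p$ is a limit of laws of structural models in which $X_s$ is a function of
$(X_{<s}, U_s)$, and no latent is shared by all of $K$. We regard these as models
on the graph that also has the additional edges of $\G^+$ among the vertices from
$s$ onwards, with no latents attached to those edges.

Fix $x \in K \setminus \{s\}$ and apply Lemma \ref{lem:prune} in this graph, with
$S = \{s,x\}$. The resulting set $R$ is rooted at $\{s,x\}$ in $\G^+$, and
contains no vertex before $s$. Every sibling of $s$ in $R$ lies in the clique $K$,
and $s$ has no parent in $R$. Hence $R \setminus \{s\}$ is rooted at $\{x\}$, and
$R = \{s,x\}$ by aridity.

In the modified model $X_s$ is unchanged. The variable $X_x$ is a function of
$X_{<s}$, $U_x$, and further variables that are independent of
$(X_{<s}, U_s, U_x)$. Therefore
\[
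\E \Var(\sigma_s \mid X_{<s}, U_x) \leq \E_p (\sigma_s - \sigma_x)^2 + o(1).
\]
Given $X_{<s}$, take the orthogonal decomposition of $\sigma_s$ into components
indexed by subsets of the independent latents in $U_s$ \citep{efron81}. Each
non-empty subset fails to be contained in $U_x$ for some $x \in K$, so
\[
\E \Var(\sigma_s \mid X_{<s}) \leq
\sum_{x \in K \setminus \{s\}} \E \Var(\sigma_s \mid X_{<s}, U_x).
\]
The left-hand side tends to $\Var_p \sigma_s$, because $X_s$ is independent of
$X_{<s}$ under $p$.
\end{proof}

\subsection{The inequalities are non-trivial}

\begin{prop} \label{prop:witness}
Suppose that $\G$ is not eliminable. On any state-spaces as in Theorem
\ref{thm:main} there is a line of distributions $p_\theta \in \N(\G)$,
$0 \leq \theta < 1$, that is not contained in $\Mbar(\G)$. On $[0,1]^V$ with
Lebesgue measure we can arrange either that all $p_\theta$ have smooth densities,
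or that $p_\theta \in \M(\G)$ for all small $\theta$.
\end{prop}

\begin{proof}
Let $\sigma_i$ take values in $[-1,1]$ and have mean zero under $\mu_i$, and let
$\tau_i$ take values in $[0,1]$; both are functions of $x_i$. If $\G^+$ has an
obstruction, take the one given by Proposition \ref{prop:bell} and use the density
\begin{equation} \label{eqn:pr}
p_\theta = 1 + \theta \, \sigma_v \sigma_w (1 - 2 \tau_t \tau_u).
\end{equation}
This is a noisy version of the box of \citet{popescu94}, with biased settings.
Otherwise take $K$ from Proposition \ref{prop:face} and use
\begin{equation} \label{eqn:ghz}
p_\theta = 1 - \theta + \frac{\theta}{2}
\Bigl\{ \prod_{i \in K} (1 + \sigma_i) + \prod_{i \in K} (1 - \sigma_i) \Bigr\}.
\end{equation}

We first show that $p_\theta \in \M(\G^+)$ for small $\theta$. For (\ref{eqn:pr}),
let $X_t \sim \mu_t$ be known to $v$, through either the directed edge or the
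shared latent, and let $X_u \sim \mu_u$ be known to $w$. The latent on $\{v,w\}$
supplies a fair sign $\epsilon$ and selects the conditional densities of $X_v$ and
$X_w$. These are $1 + \epsilon\sigma_v$ and $1 + \epsilon\sigma_w$ with
probability $\theta$; they are $1 + \epsilon\tau_t\sigma_v$ and
$1 - \epsilon\tau_u\sigma_w$ with probability $2\theta$; and otherwise both are 1.
This gives (\ref{eqn:pr}) for $\theta \leq \frac13$.

For (\ref{eqn:ghz}), consider each non-empty $T \subseteq K$. Put independent fair
signs on the edges of a bidirected path with vertex set $T$, and let
$\epsilon_{T,i}$ be the product of those at $i$. At one vertex multiply also by a
private sign with mean $\eta_T$. The product of all the $\epsilon_{T,i}$ has mean
$\eta_T$, and every other non-empty subproduct has mean zero. Each $i \in K$
privately chooses a uniformly random $T \ni i$, sets
$\epsilon_i = \epsilon_{T,i}$, and draws $X_i$ with density
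$1 + \epsilon_i \sigma_i$. The coefficient of $\prod_{i \in S} \sigma_i$ in the
joint density is
\[
\E \prod_{i \in S} \epsilon_i = 2^{-(|K|-1)|S|}
\sum_{\text{partitions } \pi \text{ of } S} \; \prod_{T \in \pi} \eta_T .
\]
This system is triangular in the $\eta_T$, so all sufficiently small coefficients
can be attained. These include the coefficients of (\ref{eqn:ghz}) for small
$\theta$.

By Lemma \ref{lem:tag}(b), $p_\theta \in \N(\G)$ for small $\theta$. Each
$p_\theta$ with $0 \leq \theta < 1$ is bounded away from zero and infinity, so the
functions in (N1) are analytic in $\theta$, with values in $L^\infty$. Hence
$p_\theta \in \N(\G)$ for all such $\theta$.

No $\mu_i$ is a point mass. After replacing them by equivalent measures, we may
take $\sigma_i = 2Y_i - 1$ with $Y_i \in \{0,1\}$, and in (\ref{eqn:pr}) take
$\tau_t = Y_t$ and $\tau_u = Y_u$ to be indicators of sets of measure $\frac14$.
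The distribution (\ref{eqn:pr}) is local to the obstruction. For it,
(\ref{eqn:bell}) reads $(8 - 7\theta)/16 \leq 3(1-\theta)/2$, which fails when
$\theta > 16/17$. For (\ref{eqn:ghz}), the inequality (\ref{eqn:face}) reads
$1 \leq 2(|K|-1)(1-\theta)$, which also fails for $\theta$ near 1. As
$\Mbar(\G) \subseteq \Mbar(\G^+)$, in both cases the line leaves $\Mbar(\G)$.

On $[0,1]$ the $Y_i$ can be taken to depend on the first two binary digits. Then
$p_\theta = q_\theta \otimes \gamma^V$ with $q_\theta \in \M(\G^+)$ for small
$\theta$, so $p_\theta \in \M(\G)$ by Lemma \ref{lem:tag}(b). Alternatively,
replace $\sigma_i$ and $\tau_i$ by smooth approximations with the same ranges and
means. The line stays in $\N(\G)$, and it still leaves the closed set $\Mbar(\G)$
if the approximations are good enough.
\end{proof}

Thus, for continuous variables, the model of a non-eliminable graph contains a
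segment of a line of distributions but not the whole line. It cannot be described
by any equations that are analytic along this line, whether or not they are nested
constraints.

\subsection{Proof of the main results}

Note that conditional independence is preserved by $L^1$ limits of densities. To
see this, pass to a subsequence along which all margins converge almost
everywhere.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\M(\G) \cap \cP = \N(\G)$. By Proposition \ref{prop:witness}, $\G$
is eliminable. Let $\cH$ be the DAG of Proposition \ref{prop:H}. Lemmas
\ref{lem:arid} and \ref{lem:tag}(b) give
\[
\M(\G) \subseteq \M(\G^\circ) = \M(\cH)
\qquad \text{and} \qquad
\M(\cH) \cap \cP \subseteq \N(\G),
\]
so the two models agree on $\cP$.

Conversely, suppose that $\M(\G)$ agrees on $\cP$ with the model of a DAG $\cH$.
Every DAG has a strictly positive binary distribution whose conditional
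independences are exactly its d-separations \citep{meek95}. Take one for the
canonical DAG of $\G$, with observed variables $Y_v$. Choose sets $B_v$ with
$0 < \mu_v(B_v) < 1$, and draw $X_v$ from $\mu_v$ conditioned on $B_v$ or its
complement according to $Y_v$. This gives a member of $\M(\G) \cap \cP$ whose
conditional independences are exactly the m-separations of $\G$. Hence every
d-separation in $\cH$ is an m-separation in $\G$. By (N2),
\[
\N(\G) \subseteq \M(\cH) \cap \cP = \M(\G) \cap \cP \subseteq \N(\G).
\]

Now let the state-spaces be finite, with uniform $\mu_v$. A DAG model is defined
by its conditional independences, which are polynomial equalities. If $\M(\G)$ is
defined by polynomial equalities, then it is closed, and it contains $\N(\G)$ by
(N3). The first paragraph gives
$\M(\cH) \cap \cP \subseteq \M(\G) \subseteq \M(\cH)$. Positive distributions are
dense in $\M(\cH)$, so $\M(\G) = \M(\cH)$.
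\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cts}]
Assume (iv). Then $\M(\G) \subseteq \M(\cH)$, and Proposition \ref{prop:exact}
gives (ii) and (iii).

That (ii) implies (i) follows as in the previous proof. We need only approximate
the kernels of the $X_v$ used there by smooth positive ones; the finitely many
conditional independences that failed will still fail. The smooth line in
Proposition \ref{prop:witness} shows that (i) implies (iv).

Suppose that (iii) holds and (iv) does not. Take the line from Proposition
\ref{prop:witness} that starts inside $\M(\G)$. The conditional independences of
$\cH$ are polynomial identities in $\theta$, and hold for small $\theta$. So the
whole line lies in $\M(\cH)$, and by (iii) in $\Mbar(\G)$, a contradiction.

Finally, $\cl{v}$ is found by alternately restricting to the ancestors and the
district of $v$. The faces of $\G^\circ$ are generated by the sets $F^\circ$ with
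$F$ a facet of $\G$. It remains to search for an obstruction, construct the
ordering of Lemma \ref{lem:order}, and check that each $K_v$ is a face. All of
this takes polynomial time.
\end{proof}

\section{Limits of the criterion} \label{sec:limits}

By Theorem \ref{thm:main} and Proposition \ref{prop:witness}, eliminability is
necessary for equivalence to a DAG on every state-space. For arid graphs it is
always sufficient as well, since then $\G^\circ = \G$. For other graphs with
discrete variables it is not sufficient, as the instrumental inequality shows, and
we do not give a graphical criterion in that case. Nor is it enough that the
distribution has a bounded positive Lebesgue density.

\begin{exm} \label{exm:sharp}
Let $\G$ have the edges $s \to y$, $s \lrarr y$, $s \lrarr x$ and $b \to x$. Its
arid form has the face $\{s,x,y\}$ and the edge $b \to x$, so $\G$ is eliminable.
The only constraint in $\cH$ is that $X_b$ is independent of $(X_s,X_y)$.

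Let $X_s, X_y, X_b$ be independent and uniform, and let $J$ be the position of the
first 1 among the digits of $X_b$. Let $d_1, d_2, \ldots$ list each digit of
$(X_s,X_y)$ infinitely often. Let the first digit of $X_x$ equal $d_J$ with
probability $1 - 1/(J+2)$, and let its other digits be uniform. This distribution
is in $\M(\cH)$ and has a bounded positive density.

Suppose that it arises from $\G$, and let $\Lambda$ be the latent on $\{s,x\}$.
Given $\Lambda$, the pair $(X_b,X_x)$ is independent of $(X_s,X_y)$. So each digit
of $(X_s,X_y)$ can be predicted from $\Lambda$ with arbitrarily small error, and
$(X_s,X_y)$ is a function of $\Lambda$. But $X_y = f_y(X_s,U_y)$ with $U_y$
independent of $\Lambda$. Fixing a typical value of $U_y$ shows that $X_y$ is a
function of $X_s$, which is false.
\end{exm}

\appendix

\section{Fixing independent variables} \label{sec:fix}

The first lemma is a quantitative form of the district factorization of
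\citet{tian02}. It does not need densities. Here $\|\cdot\|$ denotes total
variation distance.

\begin{lem} \label{lem:cut}
Let $C$ be a union of districts. Suppose that under $p$ each $X_c$, $c \in C$, is
independent of its predecessors in some topological ordering. Take a structural
model with law $q$, and modify it by drawing the $X_c$, $c \in C$, independently
from their margins under $p$. Then the joint law of $X_V$ and the latents $W$
attached outside $C$ changes by at most $2|C| \, \|q - p\|$.
\end{lem}

\begin{proof}
Every face lies inside $C$ or outside it. For $c \in C$, moralize the canonical
DAG restricted to $c$, its predecessors and the latents, and then delete the
predecessors. In what remains, $c$ and the latents attached inside $C$ have no
edges to $W$. Hence $X_c$ is independent of $W$ given $X_{<c}$.

Both joint laws are therefore obtained by drawing $W$ and then the $X_v$ in order.
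The kernels agree except at $c \in C$, where they are $q(\cdot \mid x_{<c})$ and
the margin $p_c$. Exchange them one at a time, starting from the last. The
exchange at $c$ changes the law by at most
$\|q_{\leq c} - q_{<c} \otimes p_c\|$. This is at most $2\|q - p\|$, since
$p_{\leq c} = p_{<c} \otimes p_c$.
\end{proof}

\begin{lem} \label{lem:prune}
Let $I$ be the set of inputs, and let $S \subseteq V \setminus I$. Suppose that
under $p$ each variable outside $I \cup S \cup \sib(S)$ is independent of all the
others, and take structural models whose laws tend to $p$. Then there are disjoint
sets $R, J \subseteq V \setminus I$, with $S \subseteq R$,
$J \cap \sib(S) = \emptyset$ and $\pa(R) \subseteq R \cup I \cup J$, such that:
\begin{enumerate}[(a)]
\item each vertex of $R$ has both a directed and a bidirected path to $S$ within
$R$;
\item if the variables in $J$ are drawn independently from their margins under
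$p$, and the equations of $R \cup I$ are kept, then the joint law of
$X_{R \cup I \cup J}$ and the latents seen by $R$ changes by $o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $R = V \setminus I$ and $J = \emptyset$. If a vertex of $R \setminus S$
has no child in $R$, delete it. If a connected component $C$ of $R$ does not meet
$S$, move it to $J$ and make its vertices inputs. Such a component does not meet
$\sib(S)$ either, so Lemma \ref{lem:cut} applies to it in the current graph. When
neither step is possible, (a) holds.
\end{proof}

\section{Proof of Proposition \ref{prop:exact}(b)} \label{sec:exact}

Let $p \in \M(\cH) \cap \cP_c$. By Lemma \ref{lem:tag}(a) it suffices to construct
a tagged model on $\G^\circ$ with law $p$. The difficulty is that the siblings of
a vertex can then be told only finitely many of its digits. We let this number be
random, and correct the resulting errors one vertex at a time.

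\paragraph{Notation.}
Number the vertices $1, \ldots, n$ as in Proposition \ref{prop:H}. Let $E(y)$ be
the set of earlier siblings of $y$ in $\G^\circ$, and put
$\Pi(y) = \pa_\cH(y) = \pa_{\G^\circ}(y) \cup E(y)$. If $s \in E(y)$, then
$\Pi(s) \subseteq \Pi(y)$. A \emph{step function of level $m$} depends only on the
first $m$ digits of each argument. Let $\cC$ be the closure of the step functions
in the supremum norm $\|\cdot\|_\infty$. It contains the continuous functions, and
is closed under products, integration, and division by members bounded away from
zero. A kernel in $\cC$ is the uniform limit of the step kernels obtained by
averaging it over dyadic cells.

The kernels $p_y = p(x_y \mid x_{\Pi(y)})$ are continuous, and satisfy
$2a \leq p_y \leq b/2$ for some constants $0 < a \leq \frac12$ and $b \geq 2$.
Every kernel we use will be within $a$ of the corresponding $p_y$, and so will
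take values in $[a,b]$. Choose
$\epsilon_n, \epsilon_{n-1}, \ldots, \epsilon_0 \in (0,1)$, in that order, so that
for all $y$
\[
\delta_y := (b/a)^n \sum_{1 \leq v < y} \epsilon_v \leq \frac14
\qquad \text{and} \qquad
\frac{4 b \delta_y + \epsilon_0}{\epsilon_y} \leq \frac{a}{2}.
\]
Choose step kernels $k_y$ of a common level $m$ with
$\|k_y - p_y\|_\infty \leq \epsilon_0$.

\paragraph{The equations.}
To the face $K_s$ attach a variable $\omega_s$, and independent geometric
variables $N_{s,y}$ for $y \in K_s$. Let $F_s(z, \omega_s)$ have density
$k_s(\cdot \mid z)$. Its first $m$ digits are determined by those of $z$ and one
part of $\omega_s$, and its other digits are copied from an independent uniform
part of $\omega_s$.

The vertex $y$ forms estimates $Z^y_s$ of $X_s$ for $s \in \Pi(y)$, in increasing
order of $s$, by
\[
Z^y_s = X_s \quad \text{if } s \in \pa_{\G^\circ}(y), \qquad
Z^y_s = F_s(Z^y_{\Pi(s)}, \omega_s) \quad \text{if } s \in E(y).
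\]
It then tosses a private coin. With probability $1 - \epsilon_y$ it sets
$X_y = F_y(Z^y, \omega_y)$. Otherwise it \emph{corrects}, drawing $X_y$ privately
from a kernel $g_{y,j}(\cdot \mid Z^y)$, where
$j = \min\{N_{s,y} : s \in E(y) \cup \{y\}\}$. This index takes each value
$j \geq 1$ with some probability $\pi_j > 0$. The $g_{y,j}$ will be step kernels,
of levels $\ell(y,j) \geq m$ that increase with $j$. All of this is a structural
model on $\G^\circ$. If no vertex before $y$ corrects, then $Z^y = X_{\Pi(y)}$, by
induction.

\paragraph{Choice of the corrections.}
Suppose that the kernels of the vertices before $y$ have been chosen so that
$X_{<y}$ has the correct law. Define
\[
(Tf)(z) = \E [ f(Z^y) \mid X_{\Pi(y)} = z ].
\]
Given all the coins and the $N_{s,v}$, the density of $X_{<y}$ is at most $b^n$,
while its unconditional density is at least $a^n$. So the conditional probability
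of an earlier correction, given $X_{<y}$, is at most $\delta_y$. Thus
$\|T - \mathrm{Id}\| \leq 2\delta_y \leq \frac12$ in the operator norm for
$\|\cdot\|_\infty$.

Next, $T$ maps $\cC$ into itself. Let $f$ be a step function, and let $M \geq m$
exceed its level. Let $B_M$ be the event that all kernels selected by the vertices
before $y$ have level at most $M$. On $B_M$, the digits of $X_{<y}$ after the
$M$th are uniform, and independent of the first $M$ digits of $X_{<y}$ and $Z^y$.
Hence
\[
p(x_{<y}) \, \E[ f(Z^y) 1_{B_M} \mid X_{<y} = x_{<y}]
\]
is a step function. Omitting the indicator changes it by at most
$b^n \|f\|_\infty P(B_M^c)$, which tends to zero. Integrating out the variables
outside $\Pi(y)$ and dividing by $p(x_{\Pi(y)})$ shows that $Tf \in \cC$.

Treating $x_y$ as a parameter, put $h = \sum_{i \geq 0} (\mathrm{Id} - T)^i p_y$.
Then $h \in \cC$, $Th = p_y$ and $\|h - p_y\|_\infty \leq 4b\delta_y$. Also
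$\int h \, dx_y = 1$, because $T1 = 1$. So
\[
g = \{ h - (1 - \epsilon_y) k_y \} / \epsilon_y
\]
is a kernel in $\cC$ with $\|g - p_y\|_\infty \leq a/2$. Take step kernels
$e_j \to g$, and set
\[
g_{y,1} = e_1, \qquad g_{y,j} = e_1 + (e_j - e_{j-1})/\pi_j \quad (j \geq 2).
\]
If the convergence is fast enough, these are step kernels within $a/2$ of $g$, and
$\sum_j \pi_j g_{y,j} = g$. The conditional density of $X_y$ given $X_{\Pi(y)}$ is
now $T\{(1 - \epsilon_y) k_y + \epsilon_y g\} = Th = p_y$. The law of $X_{\leq y}$
is Markov with respect to $\cH$ by Proposition \ref{prop:H}, so it is the
corresponding margin of $p$. This completes the induction.

\paragraph{The tags.}
Let $L_s = \max_{y \in K_s} \ell(y, N_{s,y})$, which is known to $s$. No vertex
$y$ with $s \in E(y)$ uses the digits of $Z^y_s$ after position $L_s$, and the
kernel used by $s$ has level at most $L_s$. Given the coins and the $N_{s,y}$, the
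digits of $X_s$ after position $L_s$ are therefore copies of independent uniform
bits that enter the other equations only through $X_s$. Replacing them by the
corresponding digits of a private $W_s \sim \gamma$ does not change the law of
$X_V$. The resulting model is tagged, with each $\phi_s$ the identity. \qed

\end{document}
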